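\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\clc}{\overline{V_+}}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vph}{\varphi}
\newcommand{\ti}{\widetilde}
\newcommand{\out}{\mathrm{out}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\nrm}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{dfn}{Definition}

\title{Existence of massless asymptotic fields\\ in sectors with long-range tails}
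\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove the existence of null asymptotes of local fields in irreducible positive energy representations which are not assumed to contain a vacuum vector, or to agree with the vacuum representation outside a cone. The localization hypotheses of earlier constructions are replaced by a bound on energy: beyond the distance $\rho$, some state should look like an excitation of the vacuum with energy $O(\rho^{-\ga})$, $\ga>12/13$. A Coulomb tail corresponds to $\ga=1$. Lorentz covariance is not needed, nor any regularity of the mass spectrum. The limits are strong, they exist in both time directions, and the test functions need not vanish at zero frequency. The limit fields satisfy the wave equation and the canonical commutation relations of the massless particles of the vacuum sector. We also construct, in an arbitrary local theory, infrared clouds with prescribed long-range profile to which the result applies.

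\vspace{1ex}\noindent
keywords: quantum field theory, scattering theory, massless particles, infrared problem
\end{abstract}

\section{Introduction}

Duch and Herdegen \cite{dh15} studied null asymptotes of quantum fields in representations restricted only by positivity of energy. They bounded the approximating operators uniformly and showed that their limit, if there is one, solves the wave equation. Outside the vacuum representation the existence of the limit is an assumption of their work, and the infrared-singular case is left there as an open problem. The present article is concerned with these two questions, for local fields.

The existence theorems for local fields known to us all go back to an argument of Buchholz \cite{bu77}. The approximating operators eventually commute with the observables of a future lightcone, so it is enough to have convergence on one vector. For the vacuum this is the mean ergodic theorem. In a charged sector one needs a vector which looks exactly like the vacuum in the region through which the radiation escapes. Its existence is a hypothesis: the representation is taken to be localized in a spacelike cone \cite{bu82}, or in a hypercone \cite{br14}, \cite{ad17}. Physical discussions of infrared sectors, such as \cite{psw22}, postulate the asymptotic fields from the outset.

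A long-range field need not have such a localization. If a field strength decays like $r^{-2}$, then for its part beyond the radius $\rho$ one finds
\[
 \text{energy}\sim\int_\rho^\infty r^{-4}\,r^2dr=\frac1\rho\,,\qquad
 \text{number of quanta}\sim\int_\rho^\infty r\cdot r^{-4}\,r^2dr=\infty\,.
\]
The second relation is the reason why such tails label inequivalent representations \cite{bu82}, \cite{bu86}. The first shows that the tail is nevertheless small, provided it is measured by its energy rather than in norm.

We show that smallness of this kind is sufficient (Theorem~\ref{main}). If the energy of the tail is $O(\rho^{-\ga})$ for some $\ga>12/13$, then the outgoing and incoming asymptotes of all smooth local fields exist as strong limits. They are free fields, with the same commutator as in the vacuum sector. The Coulomb rate is covered with some room to spare: the number of quanta at the scale $\rho$ may grow like a small power of $\rho$. No spectral condition of the Herbst type enters, and the Lorentz group is not used.

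The proof has two parts. In Sections~\ref{sec:transl} and \ref{sec:comm} we show that the commutator of two approximants, taken at radii $R$ and $R'$, tends to its vacuum value, uniformly in $R'\geq R$. For this we cut the commutator into narrow beams and carry each of them to infinity in dyadic steps. The cost of a step is controlled by positivity of energy. The Hamiltonian alone just fails to give summable errors for a Coulomb tail. The missing power comes from the generators of lightlike translations, applied to families of almost parallel beams. In Section~\ref{sec:fields} an algebraic argument turns the statement on commutators into strong convergence.

Some of the tools are not new. The smearing on a timelike cylinder is that of \cite{dh15}. Uniform energy bounds on the approximants were obtained by Buchholz \cite{bu90} and Herdegen \cite{he14}, and the use of nilpotency of energy-decreasing operators is taken from \cite{bu90}. Lemma~\ref{basic} is the familiar second order inequality which underlies $H$-bounds \cite{gj72} and passivity \cite{pw78}.

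We should also say what is not achieved. We do not prove existence in \emph{every} positive energy representation, which would formally be the case $\ga=0$. Moreover, we use strict locality, whereas \cite{dh15} admits a power decay of commutators.

Our notation follows \cite{dh15}, with the unit of length set to one. The vector $t$ is the unit vector of the time axis, and $|x|$ is the Euclidean norm. The sphere $S$ consists of the null vectors $l=(1,\vec l\,)$ and carries the angle measure $dl$; note that $l\cdot l'=|l-l'|^2/2$. We write $\p_n=n\cdot\p$ and $\dot B=\p_tB$, and we put
\[
 A(\nu)=\int A(x)\,d\nu(x)\,,\qquad \ti b(\la,l)=\frac1{2\pi}\int e^{i\la s}b(s,l)\,ds\,.
\]
Constants $C$, and small exponents $c>0$, may change from line to line. They never depend on radii or directions.

\section{Null asymptotes and infrared tails}\label{sec:null}

The theory is given by a net of unital $C^*$-algebras $\A(O)$, indexed by double cones, which satisfies isotony and locality. It acts in the vacuum Hilbert space $\Hc_0$. Translations $A\mapsto A(x)$ act covariantly and are implemented by a unitary group with spectrum in $\clc$. This group has a unique invariant vector $\W$, which is cyclic; $\w_0$ is the vacuum state. As usual, we restrict the algebras to operators on which translations act continuously in norm.

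For any set $N$, the $C^*$-algebra $\A(N)$ is generated by the $\A(O)$ with $O\subseteq N$, and its elements are called localized in $N$. The global algebra is $\A$, and $\F$ is the algebra of local operators which are smooth in norm under translations. The projection $E_0$ in $\Hc_0$ belongs to the set of nonzero null momenta, so its range is the space of massless one-particle states.

By a \emph{sector} we mean an irreducible representation of $\A$ on a Hilbert space $\Hc$, in which translations are implemented by a continuous unitary group $e^{iP\cdot x}$ with spectrum in $\clc$. We omit the symbol of the representation and write $H=P^0$, $G=(1+H)^{-1}$ and $\Dc=\bigcap_mD(H^m)$.

Fix a smooth real function $g$ with support in $[1,2]$ and with integral one, and let $g_R(r)=R^{-1}g(r/R)$.

\begin{dfn}
Let $\Lc$ be the space of functions on $\mR\times S$ with finite norm $\|b\|=\int\|b(s,\cdot)\|_{L^2(S)}\,ds$. For $B\in\F$ and $b\in\Lc$ we put
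\begin{equation}\label{appr}
 \phi_R(B,b)=-\frac1{2\pi}\int g_R(r)\,r\,\dot B(st+rl)\,b(s,l)\,dr\,ds\,dl\,.
\end{equation}
The data $(B,b)$ are called real if $B=B^*$ and $b=\bar b$.
\end{dfn}

\noindent
For smooth $b$ this is the operator $B[g_R,\dot b]$ of \cite{dh15}. In the vacuum representation (Appendix~\ref{app:vac})
\begin{equation}\label{xi}
 \lim_{R\to\infty}\phi_R(B,b)\W=\xi(B,b)\equiv2\pi\,\ti b(P^0,P/P^0)\,E_0B\W\,,
\end{equation}
where the last expression is extended from $b\in C_c^\infty$ to $\Lc$ by continuity.

We now describe the tails. For a unit $3$-vector $\vec e$ let $\Wc(\vec e,\rho)$ be the union of the wedges $\{\vec x\cdot\vec l>|x^0|+\rho\}$, with $\vec l$ within the angle $\pi/4$ of $\vec e$. This region is spacelike to the ball of radius $\rho$ at time zero, and also to a cone around $-\vec e$. The cone leaves room for the flux which compensates a charge. Let $\Sc(\eta)$ be the weak${}^*$ closure of the set of normal states of the \emph{vacuum} representation with mean energy at most $\eta$.

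\begin{dfn}
A unit vector $\Psi\in D(H^2)$, with the state $\w=(\Psi,\,\cdot\,\Psi)$, has a tail of order $\ga$ in the direction $\vec e$ if the following holds with some $\epsilon>0$. For all large $\rho$ there is $\w_\rho\in\Sc(C\rho^{-\ga})$ such that
\begin{equation}\label{tail}
 |\w(A)-\w_\rho(A)|\leq C\rho^{-\epsilon}\|A\|\,,\qquad A\in\A(\Wc(\vec e,\rho))\,.
\end{equation}
\end{dfn}

\noindent
Because of the weak${}^*$ closure, $\w$ need not be normal with respect to the vacuum on $\A(\Wc(\vec e,\rho))$, for any $\rho$. A vector localized in a cone corresponds to the special case $\w_\rho=\w_0$.

\begin{ass}\label{ass}
For each $\vec e$ the sector contains a vector with a tail of order $\ga>12/13$ in the direction $\vec e$.
\end{ass}

\begin{thm}\label{main}
Let Assumption~\ref{ass} be satisfied.\\
(i) For all $B\in\F$ and $b\in\Lc$ there exists the limit
\[
 \phi^\out(B,b)\,G=\mathrm{s}\!-\!\lim_{R\to\infty}\phi_R(B,b)\,G\,.
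\]
The operator $\phi^\out(B,b)$ leaves $\Dc$ invariant. For real data it is essentially selfadjoint on $\Dc$.\\
(ii) For real data, on $\Dc$,
\[
 \big[\phi^\out(B_1,b_1),\phi^\out(B_2,b_2)\big]=2i\,\mathrm{Im}\big(\xi(B_1,b_1),\xi(B_2,b_2)\big)\,.
\]
(iii) If finitely many real data satisfy $\sum\xi(B_i,b_i)=0$, then $\sum\phi^\out(B_i,b_i)=0$. In particular, the translates of $\phi^\out(B,b)$ solve the wave equation.\\
(iv) If $b$ has compact support, then $\phi^\out(B,b)$ commutes with all elements of $\F$ localized in $V_++\tau t$, for some $\tau$ depending on $B$ and $b$.
\end{thm}

\noindent
The assumption is symmetric in time, so the incoming fields exist as well. The operators $B^k_\pm[g_R,f]$ of \cite{dh15} are of the form \eqref{appr} for all $k>1$. Hence (i) gives, for local $B$, the strong limit postulated in Assumption~2 of that paper. Functions with $\int b\,ds\neq0$, which are excluded there, are allowed here.

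\section{Energy bounds}\label{sec:bounds}

We say that a state has energy at most $\eta$ if it lies in $\Sc(\eta)$, or if it is a normal state of some sector with mean energy at most $\eta$. This property is invariant under translations.

\begin{lem}\label{basic}
Let $\w'$ have energy at most $\eta$ and let $n\in\clc$.\\
(i) For selfadjoint $A\in\A$, differentiable in norm,
\[
 |\w'(\p_nA)|^2\leq4n^0\eta\,\|[A,\p_nA]\|\,.
\]
(ii) Let $(J,\mu)$ be a measure space with a map $j\mapsto l_j\in S$, under which the image of $\mu$ has bounded density. Let $T_j$ be a measurable family of selfadjoint differentiable operators with $\|T_j\|\leq1$ and $\|\p_nT_j\|\leq\kappa$. If $[T_j,\p_nT_{j'}]=0$ for $|l_j-l_{j'}|\geq\delta$, then
\[
 \int|\w'(\p_nT_j)|^2\,d\mu(j)\leq Cn^0\eta\,\kappa\,\delta^2\,.
\]
\end{lem}
\begin{proof}
By Taylor's formula, for real $\la$,
\begin{equation}\label{taylor}
 e^{-i\la A}\,n\cdot P\,e^{i\la A}=n\cdot P+\la\,\p_nA+\la^2F\,,\qquad \|F\|\leq\tfrac12\|[A,\p_nA]\|\,.
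\end{equation}
The left side is positive and $n\cdot P\leq2n^0H$. Taking the expectation in a normal state and minimizing over $\la$ we obtain (i). The inequality survives weak${}^*$ limits. For (ii) apply (i) to $A=\int\la_jT_j\,d\mu$, with $\la_j=\w'(\p_nT_j)$. By Schur's test $\|[A,\p_nA]\|\leq C\kappa\delta^2\int\la_j^2\,d\mu$, while $\w'(\p_nA)=\int\la_j^2\,d\mu$.
\end{proof}

The following seminorm is invariant under translations:
\[
 \nrm X=\|XG\|+\|\dot XG\|+\|\ddot XG\|\,.
\]
From $(1+H)X=X(1+H)-i\dot X$ it follows that
\begin{equation}\label{prod}
 \|X_1\cdots X_mG^m\|\leq C\,\nrm{X_1}\cdots\nrm{X_m}\,,\qquad m\leq3\,.
\end{equation}
For $B\in\F$ choose $d$ such that $B$, $B^*$ and their derivatives commute with their spatial translates by distances $\geq d$. For a finite measure $\sigma$ on a hyperplane $x^0=\mathrm{const}$ put
\[
 q(\sigma)^2=(|\sigma|\otimes|\sigma|)\big(\{|x-x'|<d\}\big)\,.
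\]

\begin{pr}\label{bounds}
In every sector $\nrm{(\p_aB)(\sigma)}\leq Cq(\sigma)$. Moreover,
\begin{equation}\label{phibound}
 \nrm{\phi_R(B,b)}\leq C\|b\|\,,\qquad |(\Phi,\phi_R(B,b)\Phi)|\leq C\|b\|\,\|\Phi\|\,\|H^{1/2}\Phi\|\,.
\end{equation}
The constants depend only on $B$ and $g$.
\end{pr}
\begin{proof}
Suppose first that a smooth selfadjoint operator $X$ satisfies the bound $|(\Phi,X\Phi)|\leq q\|\Phi\|\,\|H^{1/2}\Phi\|$, and that $\dot X$ satisfies it with $q'$ in place of $q$. We claim that for $\Lambda>0$ and $N=\Lambda+H$
\begin{equation}\label{formop}
 \|XN^{-1}\|\leq C\Lambda^{-1/2}(q+q'/\Lambda)\,.
\end{equation}
Indeed, $\|N^{-1/2}XN^{-1/2}\|\leq q\Lambda^{-1/2}$, and similarly for $\dot X$. The remaining term is
\[
 [X,N^{-1/2}]N^{-1/2}=\frac{-i}\pi\int_0^\infty\mu^{-1/2}(N+\mu)^{-1}\dot X(N+\mu)^{-1}N^{-1/2}\,d\mu\,,
\]
and its norm is at most $Cq'\Lambda^{-1/2}\int\mu^{-1/2}(\Lambda+\mu)^{-3/2}d\mu$. This proves \eqref{formop}.

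We may take $B$ and $\sigma$ real. For $A=B(\sigma)$ locality gives $\|[A,\p_nA]\|\leq Cq(\sigma)^2$. Lemma~\ref{basic}(i), used for a basis of vectors $n\in\clc$, shows that $X=\p_aA$ and its time derivatives satisfy the form bound with $q=Cq(\sigma)$. The first statement follows from \eqref{formop}. Finally, \eqref{appr} is a superposition of such operators for the measures $\sigma=r\,b(s,l)\,dl$ on spheres of radius $r$. For these, Schur's test gives $q(\sigma)\leq C\|b(s,\cdot)\|_{L^2}$.
\end{proof}

We shall also use the fact that states of low energy are locally close to the vacuum (Appendix~\ref{app:vac}):
\begin{equation}\label{low}
 \lim_{\eta\to0}\ \sup_{\w'\in\Sc(\eta)}|\w'(B)-\w_0(B)|=0\,,\qquad B\in\F\,.
\end{equation}

\section{Translations along the lightcone}\label{sec:transl}

Two kinds of localization regions will appear. For $1\leq w\leq r$ let $\Nc(l;r,w)$ be the set of points $y+\rho l'$, $l'\in S$, with
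\[
 \rho\geq r\,,\quad|l'-l|\leq\sqrt{w/r}\,,\quad|y^0|\leq w\,,\quad|\vec y\cdot\vec l\,|\leq w\,,\quad|\vec y\,|\leq\sqrt{wr}\,.
\]

\begin{dfn}
An operator is of \emph{type} $(l,r,w)$ if it is localized in $\Nc(l;r/C,Cw)$. It is a \emph{beam} $(l,r,D)$ if it is localized in the set of points $y+\rho l'$ with
\[
 \rho\geq r/C\,,\quad|l'-l|\leq C/D\,,\quad|y^0|\leq C\,,\quad|\vec y\cdot\vec l\,|\leq C\,,\quad|\vec y\,|\leq CD\,.
\]
\end{dfn}

\noindent
All radii and widths $D$ below are large. The next lemma is proved in Appendix~\ref{app:geom}.

\begin{lem}\label{geom}
(i) Operators of types $(l_1,r,w)$ and $(l_2,r,w)$ commute if $|l_1-l_2|\geq C\sqrt{w/r}$.\\
(ii) Let $\vec l$ lie within the angle $\pi/5$ of $\vec e$, and let $Cw\leq u\leq r/C$ with $C$ large enough. If $Z$ is of type $(l,r,w)$, then $Z(-ut)$ is localized in $\Wc(\vec e,u/2)$.\\
(iii) If $Z$ is a beam $(l,r,D)$ and $0\leq\tau\leq CD^2$, then $Z(\tau l)$ is a beam $(l,r+\tau,D)$.\\
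(iv) Let $Z$ be a beam $(l,r,D)$ with $r\leq CD^2\leq C^2wr$. If $|z^0|,|\vec z\cdot\vec l\,|\leq Cw$ and $|\vec z\,|^2\leq Cwr$, then $Z(z)$ is of type $(l,r,w)$.
\end{lem}

In this section and the next we fix $\vec e$ and a vector $\Psi$ as in Assumption~\ref{ass}. We may suppose that $\ga<1$. Since $\ga>12/13$, we can choose $\beta$ with
\begin{equation}\label{beta}
 \beta(2-\ga)<1\,,\qquad\beta\ga>6/7\,.
\end{equation}
In particular $6/7<\beta<1$. With a large radius $r$ we associate the lengths
\[
 u=r^\beta\,,\qquad a=r^{8/7}\,,\qquad\ell=r^{6/7}\,.
\]
Let $\vph$ be a smooth probability density with support in the unit ball, and write $\langle Z\rangle=\w(Z(\vph))$.

A measurable family of selfadjoint operators $Z_j\in\A$, $j\in(J,\mu)$, with directions $l_j\in S$, will be called \emph{regular} if:
\begin{itemize}
\item all $\vec l_j$ lie within the angle $\pi/5$ of $\vec e$;
\item the image of $\mu$ on $S$ has density at most $C$;
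\item $\|Z_jG^2\|\leq C$.
\end{itemize}
Translating the members of a regular family gives again a regular family.

\begin{pr}\label{moves}
Let $Z_j$ be a regular family.\\
(i) If $Z_j$ is of type $(l_j,r,1)$, then
\[
 \int\big|\av{Z_j(-ut)}-\av{Z_j}\big|\,d\mu\leq Cr^{-c}\,.
\]
(ii) Let $1\leq w\leq r^{3/7}$, and let the vectors $y_j$ satisfy $|y_j|^2w\leq Cr^{13/7}$. If $Z_j(\tau y_j)$ is of type $(l_j,r,w)$ for $0\leq\tau\leq1$, then
\[
 \int\big|\av{Z_j(y_j-ut)}-\av{Z_j(-ut)}\big|\,d\mu\leq Cr^{-c}\,.
\]
(iii) Let the family be indexed by $l$ itself, with $d\mu=dl$, and let $Z_l$ be a beam $(l,r,\sqrt a)$. Then
\[
 \int\big|\av{Z_l(rl-ut)}-\av{Z_l(-ut)}\big|\,dl\leq Cr^{-c}\,.
\]
\end{pr}
\begin{proof}
Let $T_j$ be the truncation of $Z_j$ to the interval $[-M,M]$, defined by continuous functional calculus. It has the same localization as $Z_j$, and $|Z_j-T_j|\leq Z_j^2/M$. As $\Psi\in D(H^2)$, the expectation of any translate of $Z_j-T_j$ is $O(1/M)$. Choosing for $M$ a small power of $r$, we see that it suffices to prove the three estimates for operators $T_j$ with $\|T_j\|\leq1$.

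Suppose that $T_j(\tau y_j)$, $0\leq\tau\leq1$, is of type $(l_j,r,w)$, up to a translation which may depend on $\tau$ but not on $j$. The derivatives of $T_j(\vph)$ are uniformly bounded. We apply Lemma~\ref{basic}(ii) at each $\tau$, for a basis of vectors $n\in\clc$, with $\delta^2=Cw/r$ as given by Lemma~\ref{geom}(i). By the Schwarz inequality, for any $\w'$ with energy at most $\eta$,
\begin{equation}\label{shift}
 \int\big|\w'\big(T_j(\vph)(y_j)-T_j(\vph)\big)\big|\,d\mu\leq C\sup_j|y_j|\,\Big(\frac{\eta w}r\Big)^{1/2}.
\end{equation}

\noindent
Case (i). For the translation by $-r^{1/4}t$ we use \eqref{shift} with $\w'=\w$, which gives $Cr^{-1/4}$. The rest of the way is divided into dyadic steps, from $-\tau t$ to at most $-2\tau t$, where $r^{1/4}\leq\tau\leq u$. By Lemma~\ref{geom}(ii) and \eqref{tail}, at both ends of such a step $\w$ may be replaced by $\w_{\tau/2}$, with error $C\tau^{-\epsilon}$. For $\w_{\tau/2}$ the bound \eqref{shift} is $C\tau^{1-\ga/2}r^{-1/2}$. The sum over all steps is at most $C(r^{-\epsilon/4}+u^{1-\ga/2}r^{-1/2})$, which is $O(r^{-c})$ by \eqref{beta}.

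\noindent
Case (ii). In the same way we replace $\w$ by $\w_{u/2}$, whose energy is at most $\eta=Cr^{-\beta\ga}$. Then \eqref{shift} gives $Cr^{(6/7-\beta\ga)/2}$.

\noindent
Case (iii). Divide the sphere into at most $C\ell$ measurable sets $S_n$ of diameter at most $\ell^{-1/2}$, labelled by points $n\in S_n$. For $l\in S_n$, $\sigma\in[0,\ell]$ and $\tau\in\{0,r\}$ we move the beam $T_l(\tau l)$ twice, using (ii) with $(l,\sigma)$ as the index. Here $\sigma$ is distributed with a smooth probability density $\vartheta$ on $[0,\ell]$ such that $\|\vartheta'\|_1\leq C/\ell$.

The first move is by $\sigma n=\sigma l+\sigma(n-l)$. The vector $z=\sigma(n-l)$ satisfies $z^0=0$, $|\vec z\cdot\vec l\,|\leq1$ and $|\vec z\,|\leq\ell^{1/2}$. By Lemma~\ref{geom}(iii) and (iv) the type remains $(l,r,r^{1/7})$ along the way, and $\ell^2r^{1/7}=r^{13/7}$.

The second move is by $z=(a-\tau)(l-n)$. Now $|\vec z\cdot\vec l\,|\leq r^{2/7}$ and $|\vec z\,|\leq r^{5/7}$. The type remains $(l,r,r^{3/7})$, and again $|z|^2r^{3/7}\leq r^{13/7}$.

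Since $\tau l+(a-\tau)(l-n)=al+(\tau-a)n$, it remains to compare the values at $\tau=0$ and $\tau=r$ of the expectation of
\[
 \bar T_l\big((\tau-a)n-ut\big)\,,\qquad\bar T_l=\int\vartheta(\sigma)\,T_l(\vph)(al+\sigma n)\,d\sigma\,.
\]
At these two values the operator is localized in $\Wc(\vec e,u/2)$, so we may again replace $\w$ by $\w_{u/2}$. The translation $(\tau-a)n-ut$ is common to all $l\in S_n$. The operator $\bar T_l$ is a beam $(l,a,\sqrt a)$, hence it is of type $(l,a,1)$, and $\|\p_n\bar T_l\|\leq C/\ell$. We apply Lemma~\ref{basic}(ii) on $S_n$, with the null vector $n$ and $\delta^2=C/a$:
\[
 \int_{S_n}\Big|\frac d{d\tau}\,\w_{u/2}\Big(\bar T_l\big((\tau-a)n-ut\big)\Big)\Big|^2dl\leq\frac{C\eta}{\ell\,a}\,.
\]
Summing over $n$ and integrating over $\tau\in[0,r]$, we bound the difference by $Cr(\eta/a)^{1/2}=Cr^{(6/7-\beta\ga)/2}$.
\end{proof}

\section{Asymptotic commutators}\label{sec:comm}

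\begin{thm}\label{comm}
Let $B_1,B_2\in\F$ and $b_1,b_2\in\Lc$. Suppose that $b_2$ vanishes unless $\vec l$ lies within the angle $\pi/8$ of $\vec e$. Then
\[
 \lim_{R\to\infty}\ \sup_{R'\geq R}\Big|(\w-\w_0)\big([\phi_R(B_1,b_1),\phi_{R'}(B_2,b_2)]\big)\Big|=0\,.
\]
\end{thm}

By linearity and \eqref{phibound} it is enough to consider real data with $b_i\in C_c^\infty$, where $b_2$ is supported within the angle $\pi/6$ of $\vec e$. For a real function $\chi$ on $S$ put
\[
 Y[\chi]=i\big[\phi_R(B_1,b_1),\phi_{R'}(B_2,\chi b_2)\big]\,.
\]
We call $\chi$ \emph{adapted} to $(l,D)$ if it is smooth, vanishes for $|l'-l|\geq C/D$, and satisfies $|\nabla^k\chi|\leq CD^{2+k}$ for $k\leq2$. Let $\nu_{l,D}$ be the uniform probability measure on the disc of radius $D$, centred at the origin, in the plane orthogonal to $t$ and $l$.

The next lemma says that a narrowing of the far part of the commutator can be paid for by a widening of its near part. The proof is in Appendix~\ref{app:beam}.

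\begin{lem}\label{beam}
Let $\sqrt R\leq D\leq\sqrt{R'}$ and let $\chi$ be adapted to $(l,D)$.\\
(i) The operators $Y[\chi]$ and $Y[\chi](\nu_{l,D})$ are beams $(l,R,D)$. If $D=\sqrt{R'}$, they are beams $(l,R,D')$ for all $D'\geq D$.\\
(ii) $\|Y[\chi](\nu_{l,D})\,G^2\|\leq C$. If $D=\sqrt R$, then also $\|Y[\chi]\,G^2\|\leq C$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{comm}]
Choose rotation invariant kernels $k_D(l,l')\geq0$ which vanish for $|l-l'|\geq1/D$, satisfy $\int k_D(l,l')\,dl=1$, and are adapted to $(l,D)$ as functions of $l'$. For $\sqrt R\leq D\leq\sqrt{R'}$ and $r\geq R$ define
\[
 \Gamma(D,r,\tau)=\int\av{Y[k_D(l,\cdot)](\nu_{l,D})\big((r-R)l-\tau t\big)}\,dl\,.
\]
For large $R$ only directions within the angle $\pi/5$ of $\vec e$ contribute. By Lemma~\ref{beam}(ii) the operators under the integral form a regular family. Put
\[
 D_r=\min\{\sqrt r,\sqrt{R'}\}\,,\qquad D'_r=\min\{\sqrt a,\sqrt{R'}\}\,.
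\]
We write $\approx$ for equality up to $Cr^{-c}$, and keep the notation $u$, $a$ for the lengths associated with $r$.

\emph{Change of width.} Let $r\leq D^2\leq a$ and $D\leq D'\leq2D$, with $D'\leq\sqrt{R'}$, and let $r'\in\{r,2r\}$. We claim that
\begin{equation}\label{width}
 \Gamma(D,r',u)\approx\Gamma(D',r',u)\,.
\end{equation}
The function $\chi_{l,l_1}=D^{-2}k_D(l,\cdot)\,k_{D'}(l_1,\cdot)$ vanishes unless $|l-l_1|\leq2/D$. It is adapted both to $(l,D)$ and to $(l_1,D')$. With the measure $D^2dl\,dl_1$ on such pairs, the two sides of \eqref{width} are the integrals of
\[
 \av{Y[\chi_{l,l_1}](\nu_{l,D})\big((r'-R)l-ut\big)}\quad\text{and}\quad\av{Y[\chi_{l,l_1}](\nu_{l_1,D'})\big((r'-R)l_1-ut\big)}\,,
\]
respectively. We compare each of them with the integral of
\[
 \av{Y[\chi_{l,l_1}](\nu_{l,D}*\nu_{l_1,D'})\big((r'-R)l-ut\big)}\,.
\]
In the first case this is a move by a vector $z$ distributed with $\nu_{l_1,D'}$. In the second case the move is by $z=y+(r'-R)(l-l_1)$, with $y$ distributed with $\nu_{l,D}$. The integration variable is included in the index of the family. Since $r\leq D^2$, in both cases $z^0=0$, $|\vec z\,|\leq CD$, and $\vec z$ has bounded components along $\vec l$ and $\vec l_1$. By Lemma~\ref{geom} the type remains $(l,r,w)$ with $w=D^2/r\leq r^{1/7}$, and $|z|^2w\leq Cr^{9/7}$. Thus Proposition~\ref{moves}(ii) yields \eqref{width}.

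\emph{One dyadic step.} For every $r\geq R$,
\begin{multline}\label{step}
 \Gamma(D_r,r,0)\approx\Gamma(D_r,r,u)\approx\Gamma(D'_r,r,u)\\
 \approx\Gamma(D'_r,2r,u)\approx\Gamma(D_{2r},2r,u)\approx\Gamma(D_{2r},2r,0)\,.
\end{multline}
In the first and the last relation the operators at $\tau=0$ are of type $(l,r,1)$, by Lemmas~\ref{beam}(i) and \ref{geom}; so Proposition~\ref{moves}(i) applies. The second and the fourth are identities if $r\geq R'$. Otherwise they follow from $O(\log r)$ applications of \eqref{width}. In the third the operators at $\tau=0$ are beams $(l,r,\sqrt a)$, and Proposition~\ref{moves}(iii) applies.

\emph{The two ends.} We have $Y[1]=\int Y[k_{\sqrt R}(l,\cdot)]\,dl$, and the operators under this integral form a regular family of type $(l,R,1)$. Take $r=R$. We translate them by $-ut$, using Proposition~\ref{moves}(i), and then average with $\nu_{l,\sqrt R}$, using Proposition~\ref{moves}(ii) with $w=1$. This gives $\av{Y[1]}\approx\Gamma(D_R,R,u)$.

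Now let $r\to\infty$ with $R$ and $R'$ fixed. For $r\geq R'$ the integrand of $\Gamma(D_r,r,u)$ is the expectation in $\w$ of a translate of a fixed element of $\F$. This translate is localized in $\Wc(\vec e,u/2)$. By \eqref{tail}, \eqref{low} and dominated convergence, $\Gamma(D_r,r,u)$ tends to $\w_0(Y[1])$.

Summing \eqref{step} over $r=2^kR$, $k\geq0$, we obtain
\[
 \big|\av{Y[1]}-\w_0(Y[1])\big|\leq CR^{-c}\,,
\]
uniformly in $R'$, with $C$ depending on $\vph$. Finally, \eqref{phibound} implies $\|GY[1]G\|\leq C$. Therefore $\av{Y[1]}-\w(Y[1])$ tends to zero, uniformly in $R$ and $R'$, when the support of $\vph$ shrinks to the origin.
\end{proof}

\section{Asymptotic fields}\label{sec:fields}

In this section we prove Theorem~\ref{main}. We start with two observations.

The vectors with a tail of order $\ga$ in the direction $\vec e$ span a core for $H$. Indeed, this class of vectors is invariant under translations. It is also invariant under unitaries from $\F$, which commute with $\A(\Wc(\vec e,\rho))$ for large $\rho$. By irreducibility its span is dense, and a dense subspace of $D(H)$ invariant under $e^{i\tau H}$ is a core (\cite{rs}, Theorem VIII.11).

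Next, let $\phi_i=\phi_{R_i}(B_i,b_i)$, $i=1,2,3$. Then
\begin{equation}\label{double}
 \big\|[[\phi_1,\phi_2],\phi_3]\,G^3\big\|\to0\qquad\text{as}\quad R=\min R_i\to\infty\,.
\end{equation}
By \eqref{prod} and \eqref{phibound} we may take $b_i\in C_c^\infty$. Divide the sphere into $O(R)$ cells of diameter at most $R^{-1/2}$, each ball of this radius meeting a bounded number of cells, and split each $\phi_i$ accordingly. The pieces are of type $(l,R,1)$ and have $\nrm{\,\cdot\,}=O(R^{-1/2})$. By Lemma~\ref{geom}(i) only $O(R)$ triples of pieces contribute, so the norm is $O(R^{-1/2})$.

It is convenient to express \eqref{double} algebraically. Fix a free ultrafilter on the natural numbers. Let $\Kc$ consist of the bounded sequences $(\Phi_j)$ in $\Hc$ whose energy supports lie in a common bounded interval. The scalar product is the limit along the ultrafilter, and null sequences are divided out. Call a sequence $X=(X_j)$ \emph{admissible} if $X_j$ is a finite sum of operators $\phi_R(B,b)$, where the data do not depend on $j$, each $\ti b$ has bounded support in $\la$, and the radii tend to infinity with $j$. Such operators change the energy by bounded amounts, so by \eqref{phibound} they act on $\Kc$.

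We shall use the following fact repeatedly.
\begin{equation}\label{nil}
 \text{If $[Z,Z^*]=0$ and each vector is killed by a power of $Z$, then $Z=Z^*=0$.}
\end{equation}
It holds on any invariant domain: $Z^2\Phi=0$ implies $\|Z^*Z\Phi\|=\|Z^2\Phi\|=0$, hence $Z\Phi=0$. By positivity of energy, the second hypothesis is satisfied on vectors of bounded energy whenever $Z$ lowers the energy by at least a fixed amount.

\begin{lem}\label{central}
Let $X$, $X'$ be admissible and let $K=[X,X']$, acting on $\Kc$. Then $K$ commutes with all admissible sequences and is invariant under time translations. For each $\Phi\in\Kc$ there is $C$ such that $\|K^m\Phi\|\leq C^m\|\Phi\|$ for all $m$.
\end{lem}
\begin{proof}
The first statement is \eqref{double}. For $h\in L^1(\mR)$ define $K(h)$ by the sequence $\int h(\tau)K_j(\tau t)\,d\tau$. By \eqref{double} and dominated convergence all $K(h)$ and their adjoints commute. If $\ti h$ has compact support in $(-\infty,0)$ or in $(0,\infty)$, then $K(h)=0$ by \eqref{nil}. Such functions span a dense subspace of $\{h\in L^1:\int h=0\}$. Moreover, $K=K(h_0)$ for some $h_0$ with integral one, because the energy transfer of $K$ is bounded. Hence $K(h)=(\int h)K$ for all $h$, which gives the invariance.

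Now take $h$ with $\int h=1$ and $\ti h$ supported in $[-1,1]$, and put $h_m(\tau)=h(\tau/m)/m$. In $K^m\Phi=K(h_m)^m\Phi$ the energy grows by at most one altogether. The bound follows from \eqref{phibound}.
\end{proof}

\begin{lem}\label{hard}
If $b\in\Lc$ and $\int b(s,l)\,ds=0$, then $\phi_R(B,b)G$ converges strongly.
\end{lem}
\begin{proof}
By linearity, density and \eqref{phibound} we may assume that $b$ is supported within the angle $\pi/8$ of some $\vec e$, and that $\ti b$ has compact support in $\la<0$, provided we also treat the adjoints. Take any sequences $R_j,R'_j\to\infty$ and put
\[
 L_j=\phi_{R_j}(B,b)-\phi_{R'_j}(B,b)\,,\qquad K=[L,L^*]\,.
\]
Each vector of $\Kc$ is killed by a power of $L$.

We first show that $K\geq0$ on $\Kc$. If $\zeta,\zeta'\in\ker L$, then Lemma~\ref{central} gives
\[
 \big(L^{*k}\zeta,KL^{*k'}\zeta'\big)=\delta_{kk'}\,k!\,(\zeta,K^{k+1}\zeta')=\frac{\delta_{kk'}}{k+1}\big(L^{*(k+1)}\zeta,L^{*(k+1)}\zeta'\big)\,.
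\]
Thus $K\geq0$ on the span $\Kc_0$ of the spaces $L^{*k}\ker L$, and this span is invariant under $K$. If $L^{n+1}\Phi=0$, then $L^n\Phi\in\ker L$, and $n!K^n\Phi-L^{*n}L^n\Phi$ is killed by $L^n$. By induction, for each $\Phi\in\Kc$ there is $m$ with $K^m\Phi\in\Kc_0$.

By Lemma~\ref{central} the numbers $(\Phi,K^k\Phi)$ are the moments of a positive measure $\mu_\Phi$ with compact support. We have just shown that $\int\la^{2m+1}|f(\la)|^2d\mu_\Phi\geq0$ for all polynomials $f$. Therefore $\mu_\Phi$ is supported in $[0,\infty)$, and $K\geq0$.

Now consider the quadratic form
\[
 Q(\Phi)=\lim_j\big(\|L_j^*\Phi\|^2-\|L_j\Phi\|^2\big)\,,\qquad\Phi\in D(H)\,,
\]
with the limit taken along the ultrafilter. It is continuous in the graph norm. It is nonnegative on vectors of bounded energy, hence everywhere. By \eqref{xi}, $L_j\W$ and $L_j^*\W$ tend to zero in the vacuum representation. So by Theorem~\ref{comm} the form $Q$ vanishes on every vector with a tail of order $\ga>12/13$ in the direction $\vec e$. The zeros of a continuous nonnegative form constitute a closed subspace, and here this subspace contains a core. Hence $Q=0$.

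For a constant sequence $\Phi$ of bounded energy we conclude that $\mu_\Phi$ is concentrated at zero, that is, $K\Phi=0$. The space $\ker K$ is invariant under $L$ and $L^*$, which commute on it. By \eqref{nil}, $L\Phi=L^*\Phi=0$. The ultrafilter and the radii were arbitrary, so $\phi_R(B,b)\Phi$ and $\phi_R(B,b)^*\Phi$ are Cauchy. The bound \eqref{phibound} completes the proof.
\end{proof}

The contribution of zero frequency needs a separate argument. Let $h$ be a smooth probability density supported in $[-2,-1]$. Put $h_\tau(s)=h(s/\tau)/\tau$, and let $b_\tau=b*h_\tau$ be the convolution in $s$.

\begin{lem}\label{soft}
For $b\in\Lc$ and $\Phi\in D(H)$,
\[
 \lim_{\tau\to\infty}\limsup_{R\to\infty}\|\phi_R(B,b_\tau)\Phi\|=0\,.
\]
\end{lem}
\begin{proof}
By \eqref{phibound} and the core property we may take real data, with $b\in C_c^\infty$ supported within the angle $\pi/8$ of $\vec e$, and for $\Phi$ a vector $\Psi$ with a tail of order $\ga$ in this direction. We may suppose $\ga<1$. For large $\tau$ and $R\geq C\tau$ the operator $Z=\phi_R(B,b_\tau)$ is localized in $\Wc(\vec e,\tau/2)$.

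We have $\|b_\tau\|\leq C$ and $\|\p_sb_\tau\|\leq C/\tau$. Use \eqref{phibound} and \eqref{formop} in the vacuum representation, with $\Lambda=\tau^{-\ga/2}$. They show that $Z$ has norm at most $C\Lambda^{1/2}$ on the vectors with energy support in $[0,\Lambda]$. In a normal state of mean energy $C\tau^{-\ga}$ the probability of energies above $\Lambda$ is at most $C\Lambda$. Hence $T=\min\{Z^2,1\}$ satisfies $\w_{\tau/2}(T)\leq C\Lambda$, and by \eqref{tail} we get $\w(T)\leq C\tau^{-c}$.

On the other hand, $\w(Z^4)\leq C$ by \eqref{prod}. For $M\geq1$ there is $Z^2\leq M^2T+Z^4/M^2$. Therefore $\w(Z^2)\to0$ as $\tau\to\infty$, uniformly in $R\geq C\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The function $b-b_\tau$ has vanishing integral over $s$, so convergence follows from Lemmas~\ref{hard} and \ref{soft}. Applying this to the time derivatives of $B$, we find that $G^{-m}\phi_R(B,b)G^{m+1}$ converges strongly for each $m$. Thus $\Dc$ is invariant, and products of approximants converge on it. Essential selfadjointness follows from Nelson's commutator theorem (\cite{rs}, Theorem X.37), with \eqref{phibound} used for $B$ and $\dot B$.

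(iv) Let $\tau$ be large compared with the support of $b$ and the localization region of $B$. Then any fixed double cone in $V_++\tau t$ is spacelike to the localization region of $\phi_R(B,b)$ for large $R$.

(ii) Let $K$ be the commutator of the two limit fields. By Lemma~\ref{central} it is invariant under time translations if the $\ti b_i$ have bounded supports. By density the same holds for all $b_i$. Now let the $b_i$ have compact supports, that of $b_2$ lying within the angle $\pi/8$ of some $\vec e$. By (iv) and time invariance, $K$ commutes on $\Dc$ with all of $\F$. The symmetric operator $iK$ commutes with the spectral projections of $H$ and is bounded on each subspace of bounded energy. So it is essentially selfadjoint on $\Dc$, and by irreducibility it is a multiple of the identity. Theorem~\ref{comm} and \eqref{xi} give its value. The general case follows by linearity and density.

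(iii) Let $\phi=\sum\phi^\out(B_i,b_i)$. By (ii) all time translates of $\phi$ commute. By \eqref{nil}, smearing $\phi$ in time with a function whose Fourier transform has compact support away from zero gives the zero operator. Hence $\phi$ is invariant under time translations, and $\phi=\sum\phi^\out(B_i,(b_i)_\tau)$ for all $\tau$. By Lemma~\ref{soft}, $\phi=0$. The wave equation follows, since the translate of $\phi^\out(B,b)$ by $x$ is $\phi^\out(B(x),b)$, and $\xi(\Box B,b)=0$.
\end{proof}

\section{Infrared clouds}\label{sec:clouds}

Sectors satisfying Assumption~\ref{ass} can be constructed in every theory. Let $B\in\F$ be selfadjoint, and choose $d$ as in Section~\ref{sec:bounds}. Let $x_j$ run over the lattice $d\mathbb{Z}^3$ at time zero, and let $c_j$ be real numbers with $\sum c_j^2<\infty$. The unitaries $V_j=\exp(ic_jB(x_j))$ commute. With $W_m=\prod_{|x_j|\leq m}V_j$ put
\[
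 \pi_c(A)=\lim_{m\to\infty}W_m^*AW_m\,.
\]
For local $A$ the sequence is eventually constant. Thus $\pi_c$ is an automorphism of $\A$, and it defines an irreducible representation on $\Hc_0$.

\begin{pr}
The representation $\pi_c$ is a sector. If $\sum_{|x_j|\geq\rho}c_j^2\leq C\rho^{-\ga}$, then in this sector the vector $\W$ has a tail of order $\ga$ in every direction.
\end{pr}
\begin{proof}
Let $n$ be a future timelike vector, and let $P$ be the vacuum generators. By \eqref{taylor} and locality, $W_m^*\,n\cdot P\,W_m=n\cdot P+Q_m$, where
\[
 Q_m=\sum_{|x_j|\leq m}\big(c_j\,\p_nB(x_j)+c_j^2F_j\big)\,,
\]
and the operators $F_j$, $\dot F_j$ are uniformly bounded. By Proposition~\ref{bounds}, $Q_mG$ and $\dot Q_mG$ converge in norm. Each $Q_m$ is bounded, so the limit $Q$ has relative bound zero. Hence $n\cdot P+Q$ is selfadjoint and positive on $D(H)$, and it is the strong resolvent limit of $n\cdot P+Q_m$.

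It follows that $W_m^*e^{iP\cdot x}W_m$ converges strongly for timelike $x$, and therefore for all $x$. The limit is a continuous unitary group with spectrum in $\clc$, which implements translations in $\pi_c$. For $n=t$ we have $Q\W\in D(H)$, because $HQ_m\W=-i\dot Q_m\W$ converges. So $\W$ is in the domain of $(H+Q)^2$.

For large $\rho$, the unitaries $V_j$ with $|x_j|\leq\rho/2$ commute with $\A(\Wc(\vec e,\rho))$. On this algebra $\w_0\circ\pi_c$ thus coincides with the weak${}^*$ limit of the states given by the vectors $\prod_{\rho/2<|x_j|\leq m}V_j\W$. Since $\w_0(\dot B)=0$, their mean energy is $\sum c_j^2\,\w_0(F_j)\leq C\rho^{-\ga}$.
\end{proof}

\noindent
The choice $c_j=f(\vec x_j/|\vec x_j|)\,|\vec x_j|^{-2}$, $x_j\neq0$, with any bounded real function $f$ on the sphere, gives $\ga=1$. In the free massless theory, with $B$ replaced by the smeared field, the same formula produces the familiar coherent representations with a $1/r$ tail. Theorem~\ref{main} shows that such clouds admit both incoming and outgoing radiation fields whatever the interaction.

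\section{Conclusions and outlook}

Massless particles present in the vacuum sector of a local theory are also present in every sector whose long-range tail has about the Coulomb strength or less. Their asymptotic fields exist in both time directions and obey the vacuum commutation relations. Smallness of the energy of the tail takes over the role played before by localization of the charge.

The exponent $12/13$ comes from our choice of the lengths $a$ and $\ell$, and we see no reason for it to be optimal. Whether positivity of energy alone is sufficient remains open. The obstacle in our method is that Lemma~\ref{basic} distributes the energy additively only among operators tested with one and the same generator $n\cdot P$, while beams in different directions call for different null vectors. Other open problems are the extension to the nonlocal fields of \cite{dh15}, and the derivation of Assumption~\ref{ass} for the electron sectors of quantum electrodynamics, where at present it rests on the classical estimate given in the Introduction.

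\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Two facts on the vacuum representation}\label{app:vac}

To prove \eqref{xi} we may take $b\in C_c^\infty$, by \eqref{phibound}. Then $\phi_R(B,b)\W=-iP^0m_R(P)B\W$, where
\[
 m_R(p)=\int\ti b(p^0,l)\,R\,\Theta(R\,p\cdot l)\,dl\,,\qquad\Theta(v)=\int g(r)\,r\,e^{irv}\,dr\,.
\]
The function $\Theta$ is rapidly decreasing, and $\int_0^\infty\Theta(v)\,dv=i$. For $|\vec p\,|\leq p^0/2$ we have $R|\Theta(R\,p\cdot l)|\leq C/p^0$. For the other $p\in\clc$ the substitution $v=R\,p\cdot l$ gives $\int R|\Theta(R\,p\cdot l)|\,dl\leq C/|\vec p\,|$. Thus $p^0m_R(p)$ is uniformly bounded on $\clc$. It tends to zero for $p^2>0$. For nonzero null $p$ the same substitution shows that it tends to $2\pi i\,\ti b(p^0,p/p^0)$. The spectral theorem yields \eqref{xi}.

To prove \eqref{low} it suffices to consider selfadjoint $B$ and normal states $\w'$ of mean energy at most $\eta$. Put $f(\vec x)=\w'(B(\vec x))-\w_0(B)$. Spacelike translates of $B$ converge weakly to $\w_0(B)$ (see \cite{ar99}), so $f$ vanishes at infinity. Lemma~\ref{basic}(i), applied to $B$ smeared with a real function $h$ on $3$-space, gives $|\int h\,\p_kf|\leq C\eta^{1/2}\|h\|_2$. Hence $\|\nabla f\|_2\leq C\eta^{1/2}$, and by Sobolev's inequality $\|f\|_6\leq C\eta^{1/2}$. The Lipschitz constant of $f$ is bounded independently of $\w'$. Therefore $f(0)\to0$ uniformly as $\eta\to0$.

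\section{Proof of Lemma~\ref{geom}}\label{app:geom}

(i) Let $x_i=y_i+\rho_il'_i\in\Nc(l_i;r,w)$, with $\rho_1\geq\rho_2$. Put $\theta=\sqrt{w/r}$ and $\delta=|l_1-l_2|$, and suppose that $\delta\geq150\,\theta$. For $i,k\in\{1,2\}$,
\[
 |y_i\cdot l'_k|\leq|y_i\cdot l_i|+|\vec y_i|\,|l'_k-l_i|\leq2r\theta^2+r\theta(\delta+\theta)\leq4r\theta\delta\,.
\]
Moreover, $(y_1-y_2)^2\leq4w^2\leq4\rho_1r\theta\delta$, and
\[
 (\rho_1l'_1-\rho_2l'_2)^2=-\rho_1\rho_2|l'_1-l'_2|^2\leq-\rho_1r\delta^2/4\,.
\]
Hence $(x_1-x_2)^2\leq\rho_1r\delta\,(36\,\theta-\delta/4)<0$.

(ii) Let $x=y+\rho l'-ut$, with $y+\rho l'\in\Nc(l;r,w)$ and $6w<u\leq r$. Then $\vec x\cdot\vec l'\geq\rho-2w$ and $|x^0|\leq\rho-u+w$. So $\vec x\cdot\vec l'>|x^0|+u/2$. If $w/r$ is small enough, $\vec l'$ lies within the angle $\pi/4$ of $\vec e$.

(iii) We have $\rho l'+\tau l=\rho''l''+st$, where $\rho''=|\rho\vec l'+\tau\vec l\,|\geq\max\{\rho,\tau\}$ and $|l''-l|\leq|l'-l|$. From $(\rho+\tau)^2-\rho''^2=\rho\tau|l-l'|^2$ we get $0\leq s\leq\tau|l-l'|^2\leq C$.

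(iv) The assumptions give $1/D\leq C\sqrt{w/r}$, $D\leq C\sqrt{wr}$ and $w\geq1/C$. The statement now follows from the definitions.

\section{Proof of Lemma~\ref{beam}}\label{app:beam}

Put $X=\phi_{R'}(B_2,\chi b_2)$. By Lemma~\ref{geom}(i), only the directions within $C/\sqrt R$ of $l$ in $\phi_R(B_1,b_1)$ contribute to the commutator. Let $A$ be this part of $\phi_R(B_1,b_1)$, so that $Y[\chi]=i[A,X]$.

(i) For $R\leq\rho\leq2R$ and $|l''-l|\leq C/\sqrt R$, write $st+\rho l''=y+\rho l$. Then $y^0$ and $\vec y\cdot\vec l$ are bounded, and $|\vec y\,|\leq C\sqrt R$. Thus $A$ is a beam $(l,R,D')$ for every $D'\geq\sqrt R$. The operator $X$ is a beam $(l,R,D)$ by definition. If $D=\sqrt{R'}$, the computation made for $A$ applies to $X$ as well. Averaging with $\nu_{l,D}$ changes only the constants.

(ii) By \eqref{phibound}, $\nrm A\leq CR^{-1/2}$ and $\nrm X\leq CD$. With \eqref{prod} this settles the case $D=\sqrt R$ without averaging.

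Let $\p_1,\p_2$ be the derivatives along an orthonormal basis of the plane of $\nu_{l,D}$. We claim that
\begin{equation}\label{deriv}
 \nrm{\p_1X}+\nrm{\p_2X}\leq C\,,\qquad\nrm{\p_1\p_2X}\leq C/D\,.
\end{equation}
Let $\vec v$ be a unit vector in this plane. In the coordinates $st+\rho l'$,
\[
 \p_v=(\vec v\cdot\vec l')\,(\p_\rho-\p_s)+\rho^{-1}\nabla_v\,,
\]
where $\nabla_v$ is the derivative on the sphere along the tangential part of $\vec v$. We integrate by parts. On the support of $\chi$ there is $|\vec v\cdot\vec l'|\leq C/D$. The derivatives $\p_\rho$ and $\p_s$ produce bounded factors, and $\rho^{-1}\nabla_v$ produces a factor $CD/R'\leq C/D$. So each transverse derivative gains a factor $C/D$ in the weight, and \eqref{deriv} follows from Proposition~\ref{bounds}.

For $z=(z_1,z_2)$ in the square $[-D,D]^2$ we write
\begin{multline*}
 X(z)=X(-D,-D)+\int_{-D}^{z_1}\p_1X(\zeta_1,-D)\,d\zeta_1+\int_{-D}^{z_2}\p_2X(-D,\zeta_2)\,d\zeta_2\\
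 +\int_{-D}^{z_1}\!\int_{-D}^{z_2}\p_1\p_2X(\zeta)\,d\zeta_2\,d\zeta_1\,.
\end{multline*}
Insert this into $\int[A(z),X(z)]\,d\nu_{l,D}(z)$ and integrate over $z$ first. The result is a superposition of commutators of operators $A(\sigma)$ with translates of $X$ and of its derivatives, where $\sigma$ is the restriction of $\nu_{l,D}$ to a quadrant. By \eqref{deriv}, the total seminorm of the second factors in this superposition is at most $CD$.

Finally, $A$ is an integral of translates of $\dot B_1$ with a measure of total variation at most $CR\cdot R^{-1}=C$, and $q(\sigma)\leq C/D$. By Proposition~\ref{bounds}, $\nrm{A(\sigma)}\leq C/D$. The bound \eqref{prod} completes the proof.

\end{document}
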